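# The size of nice Heegaard diagrams for open books

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plamenevskaya proved that the Honda–Kazez–Matić diagram of an open book can be made nice by an isotopy of the monodromy, so that the Heegaard Floer contact invariant is combinatorial. We determine the worst-case cost of doing so. It is polynomial on each planar page, and singly exponential on each page of positive genus, where the exponential is unavoidable. We then show that a suitable cable of any open book has a nice diagram whose size is linear in the length of the monodromy and polynomial in the size of the page. It follows that vanishing of the contact invariant is decidable in polynomial space.

## 1. Introduction

Let (S,h) be an open book for (Y,ξ), and let n = b₁(S) ≥ 1. A *basis* is a set A = {a₁,…,aₙ} of disjoint proper arcs cutting S into a disc. Let B₀ = {b₁,…,bₙ} be obtained by sliding the ends of A slightly along the orientation of ∂S, so that aᵢ meets bᵢ once. We call the 2n intervals swept out by the ends the *short intervals*.

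The diagram H(S,h,A) of Honda–Kazez–Matić [HKM] has surface S_{1/2} ∪ −S₀ and curves αᵢ = aᵢ ∪ aᵢ, βᵢ = bᵢ ∪ h(bᵢ). Its basepoint lies in the large region of S_{1/2}. The points aᵢ ∩ bᵢ form a cycle representing the contact invariant c(ξ). The diagram is *nice* if every region without the basepoint is a bigon or a square. Its *size* is |α ∩ β|.

### Previous results

- Sarkar and Wang [SW] showed that the differential of a nice diagram counts empty embedded bigons and rectangles, and that every diagram can be made nice.
- Plamenevskaya [P] showed that H(S,h,A) can be made nice by an isotopy of h. Her theorem gives no bound on the size. Her procedure is implemented by Kutluhan, Matić, Van Horn-Morris and Wand [KMVW].
- Hales, Karabash and Lock [HKL] bounded the growth in the Sarkar–Wang procedure by a factor 3^(b^(2^d)). Here b is the total badness and d is the largest distance from a bad region to the basepoint. They improved this to 3^{O(b log b)} by attaching handles to bad regions, which leaves the class of open book diagrams.

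I know of no earlier polynomial bound for nice open book diagrams, and of no earlier proof that a superpolynomial blow-up can be necessary.

### New results

Let N(h) be the least size of H(S,h′,A) over all h′ isotopic to h rel boundary. Let ν(h) be the least size of a *nice* such diagram. Plamenevskaya's theorem says that ν(h) < ∞.

We also need a length for h. Mark one point on each boundary circle, outside the short intervals. Form a graph whose vertices are bases, up to isotopies in which ends may slide but may not pass the marked points. Join two bases if each is obtained by deleting one arc from a common set of n+1 disjoint arcs. Let ℓ(h) be the distance from A to h(A).

Mapping classes act on this graph, so ℓ is subadditive and ℓ(h⁻¹) = ℓ(h). In particular ℓ is at most a constant times word length. We show in Lemma 3.1 that ℓ(h) ≤ N(h).

Write τ_δ for the Dehn twist about a curve δ.

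**Theorem A (the given page).**

1. Always ν(h) ≤ n·3^{ℓ(h)+4n} ≤ 3^{6N(h)}.
2. If S is planar, then ν(h) ≤ (N(h)+1)^C, where C depends only on S.
3. Suppose δ is the entire boundary of a subsurface W ⊂ int S of positive genus. Then for every basis A,

   ν(τ_δ^m) ≥ 2^{(|m|−7)/3}, although N(τ_δ^m) ≤ 2n + |m|·|δ ∩ A|².

   If ∂S is connected, then ν(h) ≥ 2^{(|FD(h)|−7)/3} for every h and every basis, where FD is the fractional Dehn twist coefficient.

So the worst-case cost in Plamenevskaya's theorem is polynomial exactly when the page is planar. On every other page it is 2^{Θ(N)}, however the isotopy is chosen. Changing the page removes the obstruction.

**Theorem B (linear size).** There is an absolute constant C with the following property. For every open book (S,h), some positive cable of (S,h), which is again an open book for (Y,ξ), has a nice Honda–Kazez–Matić diagram of size at most

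(n+1)^C · (ℓ(h)+1).

On every page of positive genus, the linear dependence on ℓ(h) is optimal.

**Corollary C.** Use coefficients in F₂.

1. Given any page S and a product h of Dehn twists on it, one can decide whether c(ξ) = 0 in space polynomial in the input.
2. For a fixed planar page, one can compute the hat Floer homology of −Y and the class c(ξ) in time polynomial in the size of a given diagram H(S,h,A).

The finger moves below are those of [SW]; what is new is how they are scheduled. The surgery of arcs is in the style of [Ha], and the halving in Section 4 adapts Hempel's logarithmic distance bound [He]. Spreading a factored monodromy over many copies of the page is in the spirit of [LOT]. I have not optimized any constants.

## 2. Finger moves of bounded cost

A *system* is a finite set of disjoint proper arcs in S; parallel and trivial arcs are allowed. It *fills* if it cuts S into discs, called its *polygons*. Isotopies fix ∂S unless we speak of sliding ends.

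Fix A, and let B be a filling system transverse to A with ∂B ∩ ∂A = ∅. The components of A∖B are the *A-edges*. Their number is

w(B) = |A ∩ B| + n.

The A-edges are disjoint chords in the polygons of B, and they cut the polygons into *regions*. In each polygon, the regions and A-edges form the vertices and edges of a tree. The *degree* of a region is its valence in this tree.

Some of the intervals of ∂S∖(∂A ∪ ∂B) may be declared *sealed*. A region is *free* if it contains an unsealed interval. We call B *good* if every non-free region has degree at most 2.

Suppose B is isotopic to h(B₀) and exactly the short intervals are sealed. By isotopy extension, B = h′(B₀) for some h′ isotopic to h. In H(S,h′,A) the free regions belong to the basepoint region. A non-free region of degree k, together with the thin triangles of S_{1/2} attached along its short intervals, is a 2k-gon. Therefore:

> If such a B is good, then H(S,h′,A) is nice and has size w(B).

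Our constructions start from a filling system disjoint from A, with nothing sealed. It is good and has w = n.

**Corridors.** Let s be an A-edge of a region R. Leave R across s, and continue through non-free regions of degree 2 until a free region or a region of degree 1 is reached. Call this path the *corridor* of (R,s). In a good system it exists, because we are moving away from R in a finite tree.

Push a finger of B along the corridor. This adds two crossings to each A-edge of the corridor. Each region traversed becomes three regions of degree 2. The last region becomes a tip of degree 1, together with a region that is free or has degree 2. So no bad region is created along the corridor.

**Lemma 2.1 (deletion).** Let B be good and e ∈ B. Suppose that B∖e fills and that no sealed interval abuts e. Then B∖e is good.

*Proof.* A non-free region of B∖e is a union of t non-free regions of B. They are glued along t−1 edges of e, since those edges are chords of the disc S∖A. These edges have both ends on A, because an edge of e that reaches ∂S borders only free regions. Each gluing joins two pairs of A-edges, so the degree is at most 2t − 2(t−1) = 2. ∎

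**Lemma 2.2 (insertion).** Let B be good with nothing sealed. Let U be a system disjoint from B, with at most one arc in each polygon. After an isotopy of U in the complement of B, the system B ∪ U is good and w(B ∪ U) ≤ 3w(B).

*Proof.* Work in one polygon. Draw its arc u ∈ U along the path in the tree between the regions containing the ends of u. Then u cuts each region R of this path in two.

If R contains an end of u, both parts are free. If R is not free, it has degree 2, and so do both parts. Otherwise one part R′ is free.

Suppose in this last case that the other part R″ is not free. For every A-edge s of R″ that u does not meet, push a finger from u ∩ R across R″ and along the corridor of (R,s). The fingers cut R″ into regions of degree 2, and the base of each finger becomes part of the free region R′.

The corridors used lie in distinct subtrees hanging off the path. So u meets each old A-edge at most twice. ∎

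**Lemma 2.3 (sealing).** Let B be good, and let I and I′ be unsealed intervals on the two sides of an end of B. One can seal I and isotope B so that:

- B is good;
- w at most triples;
- the region containing I is free or has degree at most 1.

One interval in each polygon can be sealed with the same total factor 3, provided the corresponding intervals I′ stay unsealed.

*Proof.* Let R be the region containing I. If R is still free after sealing I, do nothing.

Otherwise, let e be the terminal edge of B between I and I′. Push disjoint fingers from e along the corridors of all the A-edges of R. They cut R into pieces of degree at most 2, and the piece containing I has degree at most 1. The bases of the fingers join the free region containing I′. The corridors are disjoint, so each A-edge receives at most two crossings.

In the polygon on the other side of e, the only change is the addition of chains of regions hanging from a free region. The other corridors we use cannot enter these chains, since corridors stop at free regions. This proves the last assertion. ∎

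**Lemma 2.4 (twisting).** Let B be good with nothing sealed, and let δ be a simple closed curve meeting B exactly once. For m ≠ 0, the system τ_δ^m(B) is isotopic to a good system with w ≤ 27|m|·w(B).

*Proof.* Let b be the arc meeting δ. Let u start next to an end of b, follow b to δ, go around δ, and return along the other side of b. Insert u. Along ∂S we now see three consecutive ends u₋, b, u₊. Seal the interval I₊ between b and u₊, and then the interval I₋ between u₋ and b. These three steps cost a factor of at most 27. The region at I₋ is now free or has degree at most 1.

Put k = |m| and replace u by parallel copies u¹,…,u^k, numbered outward from b. Just inside ∂S, use nested U-turns to join the end of b to u¹₊, and to join u^j₋ to u^{j+1}₊ for j < k. Slide the remaining end u^k₋ to the former endpoint of b. The resulting arc runs k times around δ and otherwise follows b, so it is τ_δ^{±k}(b). The mirror construction gives the other sign.

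The arc u meets A, since δ is essential. So each channel between consecutive copies consists of regions of degree 2 and two end regions of degree 1. Consider these end regions together with the region at I₋. The U-turns join them in pairs, except for one that opens onto ∂S. Each resulting region is free or has degree at most 2.

The remaining non-free regions keep their degrees. A region that was free after the sealing meets ∂S outside I₊ ∪ I₋, so it is still free. Thus the new system is good with nothing sealed. Copying u multiplied w by at most k. ∎

**Lemma 2.5 (inserting many arcs).** In Lemma 2.2, allow up to M ≥ 1 arcs of U in each polygon. The conclusion then holds with 3 replaced by (M+1)^{C₀}, for an absolute constant C₀.

*Proof.* Suppose a polygon contains m ≥ 2 arcs of U. Their dual tree has a vertex at which every branch has at most ⌊(m+1)/2⌋ ≤ 2m/3 edges. Some consecutive set of these branches has between m/3 and 2m/3 edges in total. So there is an auxiliary proper arc, disjoint from B ∪ U, that cuts the polygon into two polygons, each containing at most 2m/3 arcs of U.

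Insert such arcs in all polygons at once, and repeat. After O(log(M+1)) rounds, each polygon contains at most one arc of U. Insert U, and delete the auxiliary arcs. ∎

An insertion is determined up to isotopy by a polygon and two boundary points. So a sequence of insertions and deletions can be carried out on any system isotopic to its initial system. We use this without further comment.

## 3. Upper bounds on the given page

**Lemma 3.1.**

1. The graph of bases is connected, and ℓ(h) ≤ N(h).
2. If bases B and B′ are at distance k, then B′, with its actual endpoints, is obtained from B by at most k+2n insertions and some deletions. Every intermediate system fills.

*Proof.* (1) A system of n arcs is a basis exactly when it gives a basis of H₁(S,∂S;F₂).

Suppose two bases B and B′ cross. Follow an arc of B′ from an endpoint to its first crossing with an arc b ∈ B. Surgery of b along this segment gives two arcs disjoint from B. Each has fewer crossings with B′ than b has. Their classes sum to [b], so one of them can replace b.

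After at most |B ∩ B′| such exchanges the bases are disjoint, and at most n more exchanges finish. Apply this to A and h(B₀).

(2) The k exchanges produce B′ up to sliding ends. Cut each boundary circle at its marked point. Move the ends that must go right, starting with the rightmost. Then move those that must go left, starting with the leftmost. No end passes another. So each move is achieved by inserting a parallel copy of an arc with one end moved, and deleting the original. ∎

**Proof of Theorem A(1).** Start with a parallel copy of A, and reach h(B₀) by at most ℓ(h)+2n insertions. Then seal the 2n short intervals one at a time. Lemmas 2.1–2.3 give w ≤ n·3^{ℓ(h)+4n}. The second inequality follows because both n and ℓ(h) are at most N(h). ∎

For planar pages we use the following theorem of Dynnikov and Wiest [DW].

> Place n punctures on the horizontal diameter of a disc, and let V be the union of the n−1 vertical chords separating them. For a braid β, let ‖βV‖ be the least number of intersections of β(V) with the diameter. Then β is a product of powers Δ_t^{k_t} of half twists about blocks of consecutive punctures, with Σ log(|k_t|+1) ≤ Cₙ log(‖βV‖+2).

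In the rest of this section, C denotes constants depending on (S,A). There are finitely many bases up to diffeomorphism, so these constants depend only on S.

**Lemma 3.2.** If S is planar, there is a finite set of essential simple closed curves, possibly boundary parallel, with the following property. Every h is a product of powers τ_{δ_t}^{m_t} of twists about these curves, with m_t ≠ 0 and ∏(|m_t|+1) ≤ (N(h)+1)^C.

*Proof.* Write N = N(h). Any fixed proper arcs u and v can be isotoped into a neighbourhood of A ∪ ∂S, running along each aᵢ a bounded number of times. So u and h(v) can be made to meet at most CN times.

Cap all boundary circles but one with punctured discs. Then h becomes a pure braid β with ‖βV‖ ≤ CN. Factor β as in the theorem. Write each factor as Δ_t^{ε_t}τ_t^{m_t}, where ε_t ∈ {0,1} and τ_t = Δ_t² is a Dehn twist.

Fix coset representatives for the pure braid group, including the identity. Let s_t represent the product of the first t factors. Then

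β = ∏ (s_{t−1} Δ_t^{ε_t} s_t⁻¹)(s_t τ_t^{m_t} s_t⁻¹).

The first bracket ranges over a finite set of pure braids, each a fixed product of Dehn twists. The second is a power of a twist about one of finitely many curves.

Lift this product to S. It differs from h by a product of powers τ_{∂ᵢ}^{eᵢ} of twists about the capped circles. It remains to bound the eᵢ.

Let uᵢ join the uncapped circle to ∂ᵢ. Mapping classes act trivially on H₁(S), so the algebraic intersection number g ↦ (g(uᵢ)−uᵢ)·uᵢ is a homomorphism to Z. Its absolute value is at most 1 on any Dehn twist, and at most CN on h. On τ_{∂ⱼ} it is ±1 if j = i and 0 otherwise. Hence |eᵢ| ≤ (N+1)^C. ∎

**Proof of Theorem A(2).** Each curve δ in Lemma 3.2 has boundary circles on both sides. So there is a basis B_δ meeting δ exactly once: take one arc across δ, and join up the remaining circles on each side by arcs missing δ.

Fix a sequence of insertions and deletions from B₀ to B_δ. To pass from B₀ to τ_δ^m(B₀), follow this sequence, apply Lemma 2.4, and follow the τ_δ^m-image of the sequence backwards. This multiplies w by at most C|m|. Applying a mapping class g to the whole sequence leads from g(B₀) to gτ_δ^m(B₀) at the same cost.

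Do this for each factor of h, and then seal the short intervals. We obtain w ≤ C∏(C|m_t|) ≤ (N+1)^{C′}. ∎

## 4. The exponential lower bound

Let δ = ∂W be as in Theorem A(3). Compactify the universal cover of S to a closed disc. Fix a lift δ̃ of δ, and let T generate its stabilizer.

The two ends of δ̃ divide the boundary circle into open intervals L₋ and L₊, with L₊ on the side of W. Choose homeomorphisms x_± : L_± → R with x_± ∘ T = x_± + 1.

Call a lift of a path with ends on ∂S *crossing* if it has one end p in L₋ and the other end q in L₊. Its *slope* is

t = x₊(q) − x₋(p).

If two crossing lifts have slopes differing by more than 1, then the endpoints of one link the endpoints of some T-translate of the other. Hence:

**(∗)** If two embedded paths coincide or have disjoint interiors, then the slopes of their crossing lifts differ by at most 1.

Call a path *essential* if it has a crossing lift.

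**Proposition 4.1.** Let H(S,h,A) be nice, and let a ∈ A and b ∈ h(B₀). Any crossing lifts ã and b̃ satisfy

|t(ã) − t(b̃)| ≤ 3 log₂(|a ∩ b|+1) + 3.

*Proof.* Let o be an endpoint of b, and list the points of a ∩ b as y₁,…,y_v in order along b from o. Let J_k be the segment of b from o to y_k, and let J₀ = {o}.

The points y₁,…,y_k cut a into *k-pieces*. We regard each piece as a path with ends on ∂S, by extending its cut ends along J_k to o. For j ≤ k, a j-piece is homotopic to the concatenation of the k-pieces it contains. In particular, an essential j-piece contains an essential k-piece.

*Step 1: crossing lifts of a k-piece and of a (k+1)-piece have slopes within 1. The same holds for a v-piece and b.*

Collapse J_k to o, which changes neither the surface nor the homotopy classes. The k-pieces become embedded paths with disjoint interiors. For k < v, the next segment of b runs from o to one piece and meets no piece on the way. The two new (k+1)-pieces arise by surgery along this segment, so they can be pushed off all the k-pieces. For k = v, the interior of the rest of b misses every piece. Now apply (∗).

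*Step 2: let G_k be the union of J_k and the inessential k-pieces. Then some essential path η is disjoint from G_k.*

This is where niceness is used. After collapsing J_k, the inessential pieces have disjoint interiors, and no lift of one separates the ends of a lift of δ. Removing innermost bigons therefore isotopes δ off G_k. We carry W along in this isotopy.

Every component of G_k meets ∂S, so W now lies in a component X of S∖G_k. We claim that X meets ∂S.

Suppose not. Cutting along G_k gives a compact surface X̂, with interior X, tiled by bigons and squares of the diagram. For a boundary vertex z of X̂, let r_z be the number of tile corners at z. Counting cells gives

Σ_tiles (1 − (number of corners)/4) = χ(X̂) + Σ_z (r_z − 2)/4.

The left side is nonnegative. At every crossing of the diagram that lies on G_k, other than the tip y_k, the graph G_k contains two opposite half-edges. So r_z ≤ 2 there. The tip contributes at most 1/2 in total. Thus χ(X̂) ≥ −1/2.

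But X̂ has positive genus and nonempty boundary, so χ(X̂) ≤ −1. This contradiction proves the claim.

Now let η run in X from ∂S to its first point on δ, then around a loop in W that is not a power of δ, and then back the same way. A lift of η enters a lift of W through one boundary line and leaves through another. So η is essential.

*Step 3: suppose an essential j-piece γ contains exactly one essential k-piece γ′. Then each crossing lift of γ has slope within 2 of the corresponding lift of γ′.*

Corresponding endpoints of these lifts are joined by lifted concatenations of inessential k-pieces. So they lie in the same interval L_±, and they are joined by a path missing every lift of η.

Take a crossing lift of η. The endpoints of its T-translates are spaced at distance 1 in each of L₋ and L₊. A path with both ends in the same L_±, at distance more than 1, must meet one of these translates. Hence each endpoint coordinate changes by at most 1.

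*Step 4: halving.*

The *weight* of a piece is the number of components of a∖b it contains. Start at time 0 with the piece a, which has weight v+1, and with the lift ã.

Suppose we have an essential j-piece γ with a chosen crossing lift. Let k+1 > j be the first time, if there is one, at which γ contains at least two essential pieces. Replace γ by the lightest of them, with any crossing lift. The weight at least halves. By Step 3 at time k, followed by Step 1, the slope changes by at most 3.

There are at most log₂(v+1) such replacements. After the last one, the current piece contains exactly one essential v-piece. By Steps 3 and 1, its slope is within 3 of t(b̃). ∎

**Proof of Theorem A(3).** Some aᵢ is essential, since otherwise δ could be isotoped into the disc S∖A. Take a crossing lift ãᵢ and the neighbouring lift b̃ᵢ. A lifted short interval is disjoint from its T-translate, so |t(ãᵢ) − t(b̃ᵢ)| ≤ 2.

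Let h = τ_δ^m. Take the lift h̃ that is the identity just outside the lifted twisting annulus around δ̃, on the side of L₋. It commutes with T and has a fixed point in L₋. So it moves x₋ by less than 1.

For a suitable sign, T^{∓m}h̃ fixes the lift of W adjacent to δ̃, away from the twisting annuli. It therefore has a fixed point in L₊, and moves x₊ by less than 1. It follows that

|t(h̃ b̃ᵢ) − t(ãᵢ)| ≥ |m| − 4.

Slopes are unchanged by isotopies rel boundary. So Proposition 4.1 gives |m| ≤ 3 log₂ ν(h) + 7. The stated bound on N comes from drawing the twist in a thin annulus around δ.

If ∂S is connected, take δ parallel to ∂S, so that L₋ is a boundary line. For any h, let h̃ be the lift fixing L₋ pointwise. Its translation number on L₊ is ±FD(h); see [IK]. A homeomorphism of R commuting with x ↦ x+1 moves every point by an amount within 1 of its translation number. So the same estimate holds with |FD(h)| in place of |m|. ∎

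## 5. Linear size after cabling

### 5.1 Monodromies with bounded crossing

**Proposition 5.1.** Let E be a filling system disjoint from A, with ends outside the short intervals. Let B′ be isotopic to h(B₀) and transverse to E. Suppose that:

- each arc of B′ crosses E at most K times;
- each polygon of E contains at most M components of B′∖E.

Then ν(h) ≤ n(M+1)^{C(K+1)}, for an absolute constant C.

*Proof.* The system E is good with w = n. We modify it by rounds of surgery. Each round removes one crossing from every arc of B′ that has one, and preserves the bound M.

Orient the arcs of B′ and co-orient those of E. The *initial segment* of an arc of B′ runs from its starting point to its first crossing with E.

First treat all initial segments that arrive on the left side of an arc of E. For each arc e hit in this way, take a parallel copy on its left and cut the copy at these hits. Extend the cut ends back along the two sides of the corresponding initial segments, ending just outside the short intervals.

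The new arcs are disjoint from E and from each other, and each polygon contains at most 2M of them. Insert them by Lemma 2.5, and then delete the arcs e that were hit.

The effect on the polygons is as follows. Each is cut along the treated initial segments it contains. A thin channel around each such segment is attached to the polygon on the right of the corresponding hit. So the new polygons are discs, which justifies the deletions. Each treated segment merges with the next segment of its arc, so each polygon still contains at most M segments. The treated crossings have disappeared, and no others have been added.

Now do the same, with left and right exchanged, for the arcs of B′ not yet treated. This completes one round.

After at most K rounds we have a good system which, up to isotopy, is disjoint from B′. Each polygon contains at most M arcs of B′. Insert B′, together with a parallel copy on each side of each of its arcs, the copies ending just outside the short intervals. This inserts at most 3M arcs in each polygon.

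Each polygon now contains at most two short intervals. Seal them all by two applications of Lemma 2.3. Finally, delete every arc outside B′. No such arc abuts a short interval, so Lemma 2.1 applies.

We used Lemma 2.5 at most 2K+1 times and Lemma 2.3 twice, which gives the bound. ∎

### 5.2 The cable

We use the following case of the cabling theorem of Baker, Etnyre and Van Horn-Morris [BEV]: for p,q > 0, the (p,q)-cable of all the binding components of an open book supports a contact structure contactomorphic to the original one.

Put ℓ = ℓ(h) and q = 2n+1. Let p be a power of 2 with max(ℓ,2) ≤ p ≤ 2ℓ+2. Then p and q are coprime. Let r ≤ n+1 be the number of boundary circles of S. We first describe the cable (F,ψ) explicitly.

Near each binding component take coordinates (x,ζ) ∈ (R/2πZ) × D². Here x follows the orientation of the binding, and the fibration is θ = arg ζ. Set

f = ζ^p − ε(|ζ|)e^{iqx},

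where ε is nonincreasing, is a small positive constant for |ζ| ≤ 1/2, and vanishes near 1. The new binding is f = 0. The new fibration is arg f, extended by pθ outside these solid tori.

The circle action (x,ζ) ↦ (x + s/q, e^{is/p}ζ) multiplies f by e^{is}. Extend it to a flow with dθ/ds = 1/p, damping its x-component in a collar of each solid torus. Its time-2π map is a diffeomorphism Φ of the new page F.

The map Φ rotates each circle of ∂F by 1/(pq) of a turn. Divide each circle into pq fundamental intervals for this rotation, called *notches*. The monodromy is ψ = σΦ, where σ is a shear in a thin collar that rotates ∂F back by one notch.

The quotient by Φ of the part of F in one solid torus is an annulus with one cone point of order p. Cut off the cone point by an arc with both ends on the image of ∂F. This arc lifts to pq arcs, which we call *gates*. They are permuted by Φ, and each notch contains two gate ends.

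The gates cut F into the following pieces.

- There are rq discs, each with p gates on its boundary.
- There are p copies S⁰,…,S^{p−1} of S, with Φ(S^j) = S^{j+1} and indices mod p. Each boundary circle of S^j consists of q gates alternating with q *segments* of ∂F. We choose the notches so that each contains one segment.

Identify S⁰ with S. Let ρ be the collar rotation by 1/q of a turn at each boundary circle, carrying gates to gates. It commutes with h. Following the flow for time 2πp shows that Φ^p|S⁰ = ρ^p h, up to isotopy rel boundary.

### 5.3 Proof of Theorem B

Arrange that the marked points of S lie in gates. Choose bases A₀,…,A_p, with consecutive ones equal or adjacent, leading from A to h⁻¹(A). This is possible because p ≥ ℓ.

Put each A_j in *normal position*: on each boundary circle, the i-th end after the marked point lies at the midpoint of the i-th segment. There is room, since q > 2n. Normal position is unique up to isotopy rel boundary, so A_p = h⁻¹(A₀). Define

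X_j = Φ^j ρ^{−j}(A_j) ⊂ S^j.

Then X_p = ρ^p h ρ^{−p} h⁻¹(A₀) = X₀, up to isotopy rel boundary.

Regard each of the rq discs as a p-gon whose sides are the gates and whose corners are intervals of ∂F. Triangulate it by a zigzag of diagonals, so that each corner contains at most two ends of diagonals.

Let E consist of the gates, the X_j and the diagonals. This system fills F, and each notch contains at most five of its ends. The gates and the X_j already fill, so they contain a basis A_F of F, with

|A_F| ≤ pn + rpq.

We check the two hypotheses of Proposition 5.1. All implied constants below are absolute.

*The bound K.* Under Φ^{j+1}ρ^{−(j+1)}, the pair (Φ(X_j), X_{j+1}) corresponds to the pair (ρ(A_j), A_{j+1}).

The bases A_j and A_{j+1} have disjoint representatives that differ in at most one arc, up to parallel copies. Exchanging an arc changes the position number of any other end by at most 2, and ρ moves each end by one segment. So ρ(A_j) is obtained from a system disjoint from A_{j+1} by sliding each end through O(1) segments.

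Perform these slides in a collar inside S^{j+1}. Then each arc of Φ(X_j) crosses E only O(1) times. The gates are permuted by Φ, and the shear σ adds O(1) crossings at each end of each arc.

Finally, replace A_F by the arcs bᵢ, and push the arcs of A_F inside E off themselves, with ends outside the short intervals. These small changes add O(1) crossings per arc. Thus K = O(1).

*The bound M.* A polygon of E is either a cut-open copy S^j, which meets rq notches, or a piece of a triangulated disc, which meets O(1) notches.

In the position just described, an image arc that meets a polygon has an endpoint within O(1) notches of one of the notches met by that polygon. There are O(rq) such arcs, and each has at most K+1 segments. Thus M = O(rq) = O((n+1)²).

Proposition 5.1, applied to (F,ψ,A_F), gives a nice diagram of size at most

(pn + rpq)(M+1)^{O(1)} ≤ (n+1)^C(ℓ+1).

*Optimality.* Suppose S has positive genus. Let g be supported in a one-holed torus that is a boundary-connected summand of S, acting on its homology by a hyperbolic matrix Λ. For h = g^j we have ℓ(h) ≤ jℓ(g). The torsion of H₁(Y) has order |det(Λ^j − 1)|, which grows exponentially in j.

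A Heegaard diagram of size w presents H₁(Y) by a matrix whose entries have total absolute value at most w. Every minor of this matrix has absolute value at most 2^w, so the torsion has order at most 2^w. Hence the size of *any* Heegaard diagram of Y grows at least linearly in j. ∎

## 6. Proof of Corollary C

The constructions in Section 2 and Proposition 5.1 operate on chord diagrams in polygons. They only search trees, copy arcs and add crossings. So they take time polynomial in their input and in the size bounds proved above.

In a nice diagram, each coefficient of the differential is computable in polynomial time. Indeed, by [SW] it counts empty embedded bigons and rectangles, and two given generators determine boundedly many candidate boundaries. By [HKM], the class c(ξ) is represented by the explicit generator **c** = {aᵢ ∩ bᵢ}.

**(1)** The input consists of S, presented by a polygon with side pairings and hence with a basis A, and a list of twists τ_δ^{±1}. Each curve δ is drawn in this polygon.

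By Lemma 3.1, each twist gives a path of at most |δ ∩ A|² + 2n exchanges, and this path can be found in polynomial time. Concatenating translates of these paths gives a path of polynomial length for h, and likewise for h⁻¹.

Section 5 works with any such path. It uses only the combinatorial type of each exchange, and never the position of A_j relative to A₀. So a nice diagram of polynomial size w is constructed in polynomial time.

This diagram has at most 2^w generators, and c(ξ) = 0 exactly when rank(∂) = rank(∂ | **c**). The rank of a D × D matrix over F₂ is computable in uniform NC² [M], hence in space O(log² D). Recomputing matrix entries whenever they are needed gives an algorithm using polynomial space.

**(2)** Let N₀ ≥ N(h) be the size of the given diagram. There are only polynomially many products of the kind in Lemma 3.2 with ∏(|m_t|+1) ≤ (N₀+1)^C.

A factor τ_δ^m multiplies the length of the crossing word of an arc with A, plus one, by at most C(|m|+1). So each product can be applied to B₀ and compared with h(B₀) in polynomial time. Exhaustive search therefore finds a suitable factorization of h.

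The proof of Theorem A(2) then constructs a nice diagram of polynomial size w. It has at most wⁿ generators, and n is fixed. Gaussian elimination computes the homology and the class of **c** in polynomial time. ∎
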